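\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\rk}{rk}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\subs}{\subseteq}
\newcommand{\minus}{\smallsetminus}
\newcommand{\nto}{\nrightarrow}
\newcommand{\PP}{\mathbb{P}}

\title{On Finite Free Sets for Set Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  It is shown to be consistent that, for every $n \ge 4$, some set
  mapping from $[\omega_n]^n$ to the finite subsets of $\omega_n$ has no
  free set of size $n+3$. This determines how far Kuratowski's free set
  theorem can be strengthened in ZFC: for finite $m$, the relation
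  $(\aleph_n,n,\aleph_0) \to m$ is provable if $n \le 3$ or $m \le n+2$,
  and is independent in every other case.
\end{abstract}

A set $H \subs \kappa$ is \emph{free} for a mapping
$f : [\kappa]^r \to [\kappa]^{<\lambda}$ iff $f(X) \cap H \subs X$ for
every $X \in [H]^r$. The relation $(\kappa,r,\lambda) \to m$ says that
every such mapping has a free set of size $m$. Kuratowski
\cite{Kuratowski} characterized the alephs of finite index by proving that
$(\kappa,n,\aleph_0) \to n+1$ holds exactly when $\kappa \ge \aleph_n$.
This raises the problem of how large the free sets must be at the critical
cardinal, that is, for which finite $m$ we have
\[(\aleph_n,n,\aleph_0) \to m.\]
Erd\H{o}s and Hajnal \cite{EH} showed that under GCH it holds for all $m$.
It holds for all $m$ in ZFC when $n \le 3$, by theorems of L\'az\'ar, of
Hajnal and M\'at\'e \cite{HM}, and of Hajnal; see \cite{EHMR}. For
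$n \ge 4$ the best positive result is Gillibert's theorem that it holds
for $m=n+2$ \cite{GW}, which answered a question from \cite{EHMR}. In the
other direction, Komj\'ath and Shelah \cite{KS} proved that for $n=4$ it
consistently fails for some finite $m$. Their $m$ is an iterated Ramsey
number. Mohsenipour and Shelah \cite{MS} later obtained other bounds,
again from Ramsey's theorem. The first relation left undecided by this
work is $(\aleph_4,4,\aleph_0) \to 7$.

Here we close the gap for every $n$. There is a model of ZFC in which
\[(\aleph_n,n,\aleph_0) \nto n+3 \quad\text{for all } n \ge 4,\]
so the known positive results are the only ones
(theorem~\ref{main} and corollary~\ref{classification}). The proof works
with any regular cardinal in place of $\aleph_0$. We also consider
mappings on $r$-element sets for $r<n$. The relation
$(\aleph_n,r,\aleph_0) \to n+3$ is a theorem of ZFC when
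$r \le 3(n+1)/4$, but is still unprovable when $n$ is large and $r/n$ is
close enough to $1$.

The plan of shrinking the values of a set mapping by forcing, one cardinal
at a time, is that of Komj\'ath and Shelah. The density argument in
lemma~\ref{propagation} is adapted from the way Baumgartner and Shelah
\cite{BS} trace a point back through the history of a condition.

\section{Towers}

We write $Y-z$ for $Y \minus \{z\}$, and $Sz$ for $S \cup \{z\}$.

\begin{defn}
  An \emph{operator} on a set $A$ is a function $F$ from the finite
  subsets of $A$ to the subsets of $A$ such that $X \subs F(X)$, and
  $F(X) \subs F(X')$ whenever $X \subs X'$. It is \emph{$\mu$-small} iff
  all its values have size less than $\mu$. For any $B \subs A$, let
  $F[B]$ be the union of the sets $F(X)$ for finite $X \subs B$. Write
  $F \le G$ iff $F(X) \subs G(X)$ for every $X$ in the domain of $F$.
\end{defn}

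\begin{defn}\label{splitting}
  Let $G \le G'$ be operators on $\kappa$, and let $F \le G$ be an
  operator on some $A \subs \kappa$. Let $Y$ be a nonempty finite subset
  of $A$. A set $X \subs Y$ is \emph{full in $Y$} iff
  $F(X) \cap Y = G(X) \cap Y$. We say that $Y$ \emph{splits} for
  $(F,G,G')$ iff at least one of the following holds.
  \begin{description}
  \item[I: Splitting at a point] There is $y \in Y$ such that:
    \begin{itemize}
    \item[I.1] Every subset of $Y$ containing $y$ is full in $Y$.
    \item[I.2] $y \notin F(Y-y)$.
    \end{itemize}
  \item[II: Splitting over a root] There is a partition
    $Y = R \cup P \cup Q$, with $P$ and $Q$ nonempty, such that:
    \begin{itemize}
    \item[II.1] Every subset of $Y$ meeting both $P$ and $Q$ is full in
      $Y$.
    \item[II.2] $F(R \cup Q) \cap P = \emptyset$ and
      $G(R \cup P) \cap Q = \emptyset$.
    \item[II.3] If $z \in P$, $x \in Q$, $S$ is a finite subset of $R$,
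      and $w \in R \cap G'(Sz)$, then $w \in G(Szx)$ or
      $z \notin G(Swx)$.
    \end{itemize}
  \end{description}
\end{defn}

\begin{defn}
  An \emph{$n$-tower} on $\kappa$ is a sequence $F_0 \le \dots \le F_n$ of
  operators on $\kappa$ such that, for each $i \le n$, every nonempty
  finite subset of $\kappa$ splits for $(F_i,F_{i+1},F_{i+2})$. Here
  $F_{n+1}$ and $F_{n+2}$ both denote the operator with constant value
  $\kappa$.

  If $Y \subs \kappa$ is finite and $z \in Y$, the \emph{rank} $\rk(z,Y)$
  of $z$ in $Y$ is the greatest $i \le n$ such that $z \notin F_i(Y-z)$,
  or $-1$ if there is no such $i$.
\end{defn}

So for $0 \le i \le n$ we have $\rk(z,Y)=i$ iff
$z \in F_{i+1}(Y-z) \minus F_i(Y-z)$. Ranks can only go up when points are
deleted: if $z \in Y' \subs Y$ then $\rk(z,Y') \ge \rk(z,Y)$. We use this
without further comment.

The conditions in \cite{KS} forbid one particular configuration at each
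step of the forcing, and Ramsey's theorem is then needed to combine the
steps. A splitting instead records how a finite set can enter a condition,
either by the addition of a point or by the amalgamation of two
conditions. Clause II.3 relates consecutive steps to each other. It is not
a consequence of the $\Delta$-system lemma, and each step of our forcing
has to prepare it for the next.

\begin{example}\label{top}
  Let $F(X) = \{\xi : \xi \le \eta \text{ for some } \eta \in X\}$, and
  let $G$ and $G'$ have constant value $\kappa$. Then $F$ is a
  $\kappa$-small operator on the infinite cardinal $\kappa$, and every
  nonempty finite set splits at its greatest element. This $F$ will be the
  top operator $F_n$ of our towers.
\end{example}

\section{Free sets in a tower}

Fix an $n$-tower on $\kappa$. The arguments in this section are finite,
and do not depend on the sizes of the sets $F_i(X)$.

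\begin{lemma}\label{one per level}
  Let $Y \subs \kappa$ be finite and nonempty, and let $0 \le i \le n$.
  \begin{enumerate}
  \item At most one point has rank $i$ in $Y$. Indeed, if $\rk(z,Y)=i$
    then any splitting of $Y$ for $(F_i,F_{i+1},F_{i+2})$ has $y=z$ in
    case I, and $P=\{z\}$ in case II.
  \item There is a set $W(Y,i) \subs Y$ of size at most $3$ such that,
    whenever $W(Y,i) \subs Y' \subs Y$, any point of rank $i$ in $Y'$
    also has rank $i$ in $Y$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Fix a splitting of $Y$ for $(F_i,F_{i+1},F_{i+2})$. In case I let
  $W=\{y\}$. In case II let $W$ consist of one point of $Q$ and
  $\min(2,|P|)$ points of $P$. Suppose $W \subs Y' \subs Y$ and
  $\rk(z,Y')=i$. Then $Y'-z$ is not full in $Y$.

  In case I it follows that $z=y$. In case II it follows that $Y'-z$ is
  disjoint from $P$ or from $Q$. If it were disjoint from $Q$, we would
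  have $z \in Q$ and $z \in F_{i+1}(Y'-z) \subs F_{i+1}(R \cup P)$,
  contrary to II.2. So it is disjoint from $P$, and then $P=\{z\}$ by the
  choice of $W$. Taking $Y'=Y$ gives the first part. For general $Y'$,
  clause I.2 or II.2 now gives $z \notin F_i(Y-z)$. Hence
  $i \le \rk(z,Y) \le \rk(z,Y') = i$, which gives the second part.
\end{proof}

Say that $Y$ is \emph{complete} iff each of $0,\ldots,n$ is the rank of
some point in $Y$. For distinct $x,z \in Y$, say that $x$ \emph{raises}
$z$ in $Y$ iff $\rk(z,Y-x) > \rk(z,Y)$.

\begin{lemma}[Raising]\label{raising}
  Suppose that $Y$ is complete, and so is $Y-x$ for every $x \in Y$. Let
  $\rk(z,Y) = i \ge 0$. Then at most one point raises $z$ in $Y$, and if
  $x$ does so then $\rk(z,Y-x)=i+1$.
\end{lemma}
\begin{proof}
  Fix a splitting of $Y$ for $(F_i,F_{i+1},F_{i+2})$, and suppose $x$
  raises $z$. Since $Y-x$ is complete, some $z' \ne z$ has rank $i$ in
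  $Y-x$. The set $X = Y-x-z'$ contains $z$ and is not full in $Y$. By
  lemma~\ref{one per level} and I.1, the splitting is not of type I. So it
  is of type II with $P=\{z\}$, and by II.1 we have $X \subs R \cup P$.
  Since $z' \in F_{i+1}(X)$, clause II.2 shows that $z' \notin Q$. Hence
  $Q=\{x\}$. In particular, $x$ is unique.

  Suppose for a contradiction that $\rk(z,Y-x) \ge i+2$. Let $E$ be the
  set of points of rank at least $i+2$ in $Y$, so $|E| = n-i-1$. Every
  point of $(E \minus \{x\}) \cup \{z\}$ has rank at least $i+2$ in $Y-x$,
  and there are only $n-i-1$ such ranks. Therefore $x \in E$, and no
  further point has rank at least $i+2$ in $Y-x$.

  Let $w$ be the point of rank $i+1$ in $Y$. It is neither $x$ nor $z$, so
  $w \in R$, and we have just seen that $\rk(w,Y-x) \le i+1$. Putting
  $S=R-w$, this says that $w \in F_{i+2}(Sz)$. By II.3, either
  $w \in F_{i+1}(Y-w)$ or $z \notin F_{i+1}(Y-z)$. The first contradicts
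  $\rk(w,Y)=i+1$, and the second contradicts $\rk(z,Y)=i$.
\end{proof}

\begin{theorem}\label{no free set}
  If $n \ge 4$ then the restriction of $F_0$ to $[\kappa]^n$ has no free
  set of size $n+3$.
\end{theorem}
\begin{proof}
  Suppose $H$ is such a set. In a subset of $H$ of size $n+1$ every point
  has nonnegative rank. These ranks are distinct, so the subset is
  complete. If $Y$ is a larger subset of $H$ and $0 \le i \le n$, we can
  choose $Y'$ of size $n+1$ with $W(Y,i) \subs Y' \subs Y$, and so some
  point has rank $i$ in $Y$. Thus every subset of $H$ of size at least
  $n+1$ is complete, and lemma~\ref{raising} applies to $H$ and to each
  $H-x$.

  Exactly two points $u,v$ have rank $-1$ in $H$. If $x$ is any of the
  other $n+1$ points, then exactly one point has rank $-1$ in $H-x$, so
  one of $u,v$ has nonnegative rank there. As $n+1 \ge 5$, after
  exchanging $u$ and $v$ if necessary we find distinct
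  $x_1,x_2,x_3 \in H \minus \{u,v\}$ such that the numbers
  $j_k = \rk(u,H-x_k)$ satisfy
  \[0 \le j_1 \le j_2 \le j_3.\]
  If $j_1<j_2$ then both $x_2$ and $x_3$ raise $u$ in $H-x_1$, which is
  impossible. So $j_1=j_2$. Call this number $j$, and let $a$ be the point
  of rank $j$ in $H$.

  For $k=1,2$, the only point of rank $j$ in $H-x_k$ is $u$, so either
  $x_k=a$ or $x_k$ raises $a$ in $H$. At most one point raises $a$ in $H$.
  Hence $\{x_1,x_2\} = \{a,b\}$, where $b$ raises $a$, and $x_3$ does not
  raise $a$. So $a$ is the point of rank $j$ in $H-x_3$, and consequently
  $j_3>j$. We have shown that
  \begin{align*}
    \rk(a,H-x_3) &= j, & \rk(a,H-b) &> j,\\
    \rk(u,H-b) &= j, & \rk(u,H-x_3) &> j.
  \end{align*}
  By the first line $b$ raises $a$ in $H-x_3$, and by the second $x_3$
  raises $u$ in $H-b$. By lemma~\ref{raising}, both $a$ and $u$ have rank
  $j+1$ in $H-b-x_3$. This contradicts lemma~\ref{one per level}.
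\end{proof}

For large $n$, a rougher count gives the same conclusion for mappings on
smaller sets. I have not tried to optimize the constant.

\begin{prop}\label{smaller arity}
  If $n+2-(n+1)/300 \le r \le n$ then the restriction of $F_0$ to
  $[\kappa]^r$ has no free set of size $n+3$.
\end{prop}
\begin{proof}
  Put $N=n+1$, let $H \subs \kappa$ have size $N+2$, and let $U$ be the
  set of points of rank $-1$ in $H$. For $v \in U$, let $A_v$ be the set
  of $x \in H-v$ such that $\rk(v,H-x)=-1$. We claim that
  $|A_v| \ge N/4$ for some $v$. Each $H-x$ has a point of rank $-1$, so
  the sets $A_v$ cover $H$, and the claim follows if $|U| \le 3$. If
  $v \in U$ and $\rk(v,H-x)=i \ge 0$ then $x \in W(H,i)$, and $v$ is
  determined by $x$ and $i$. So there are at most $3N$ such pairs $(v,x)$,
  and the claim also follows if $|U| \ge 4$.

  Fix such a $v$. Form a graph on $A_v$ by joining $x$ and $y$ whenever
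  $x \in W(H,i)$ and $y \in W(H-x,i)$ for some $i$. It has at most $9N$
  edges, so by Tur\'an's theorem it has an independent set $T$ with
  \[|T| \ge \frac{|A_v|^2}{|A_v|+18N} \ge \frac{N}{300}.\]
  Suppose $\rk(v,H \minus T) = i \ge 0$. Since $\rk(v,H) \ne i$, there is
  $x \in T \cap W(H,i)$. Since $\rk(v,H-x) \ne i$, there is
  $y \in T \cap W(H-x,i)$. This contradicts independence. Hence
  $v \in F_0((H \minus T)-v)$. The set $(H \minus T)-v$ has at most $r$
  points, and extending it to an $r$-element subset of $H-v$ shows that
  $H$ is not free.
\end{proof}

\section{Existence of towers}

We add the operators of a tower from the top downwards. The following
property of the last two operators gives the chain condition for the next
step.

\begin{defn}
  Let $G \le G'$ be operators on $\kappa$, and let $\mu$ be an infinite
  regular cardinal. The pair $(G,G')$ is \emph{$\mu$-separating} iff,
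  whenever $R$ and $P_\alpha$ for $\alpha<\mu^+$ are pairwise disjoint
  subsets of $\kappa$, each of size less than $\mu$, there are
  $\alpha \ne \beta$ such that $R$, $P=P_\alpha$ and $Q=P_\beta$ satisfy
  II.3 and
  \begin{equation}\label{apart}
    G[R] \cap P = \emptyset, \qquad G[R \cup P] \cap Q = \emptyset.
  \end{equation}
\end{defn}

For the next three lemmas, fix an infinite regular $\mu$ with
$\mu^{<\mu}=\mu$, and a $\mu$-separating pair $(G,G')$ on $\kappa$.

\begin{defn}
  A condition $p$ in the forcing $\PP = \PP(\mu,G,G')$ consists of a
  nonempty set $A_p \subs \kappa$ of size less than $\mu$ and an operator
  $F_p \le G$ on $A_p$, such that every nonempty finite subset of $A_p$
  splits for $(F_p,G,G')$.

  We put $q \le p$ iff $A_p \subs A_q$, the function $F_q$ extends $F_p$,
  and every $x \in A_q$ has a \emph{trace} in $p$. A trace is a point
  $x' \in A_p$ with the following property. If $Z \subs A_p$ is finite,
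  $w \in G(Z) \cap A_p$ and $w \notin F_q(Zx)$, then
  \begin{itemize}
  \item[T.1] $w \notin F_p(Zx')$, and
  \item[T.2] $F_q(Z'x) \cap A_p \subs F_p(Z'x')$ for every
    $Z' \subs Zw$.
  \end{itemize}
\end{defn}

Any singleton with the identity operator is a condition. A point of $A_p$
is its own trace in $p$. To see that the order is transitive, suppose
$s \le q \le p$, and $x \in A_s$ has trace $x'$ in $q$, which has trace
$x''$ in $p$. Let $Z \subs A_p$ and $w \in G(Z) \cap A_p$ with
$w \notin F_s(Zx)$. Then $w \notin F_q(Zx')$ by T.1, so the property of
$x''$ applies to the same $Z$ and $w$. It gives $w \notin F_p(Zx'')$, and
\[F_s(Z'x) \cap A_p \subs F_q(Z'x') \cap A_p \subs F_p(Z'x'')\]
for $Z' \subs Zw$. So $x''$ is a trace of $x$ in $p$.

\begin{lemma}\label{closure}
  The union of a descending sequence in $\PP$ of nonzero length less than
  $\mu$ is a lower bound for it. For each $B \subs \kappa$ of size less
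  than $\mu$, the conditions $q$ with $B \subs A_q$ are dense.
\end{lemma}
\begin{proof}
  The union is a condition, because $\mu$ is regular and splitting
  concerns only finite sets. Let $p$ be a term of the sequence and $x$ a
  point of the union. Then $x \in A_q$ for some term $q \le p$, and a
  trace of $x$ witnessing $q \le p$ also serves for the union.

  For density it is now enough to add a single point $y \notin A_p$. Let
  $A_q = A_p \cup \{y\}$, and extend $F_p$ by setting
  $F_q(X) = G(X) \cap A_q$ when $y \in X$. This is an operator, since
  $F_p \le G$, and every finite set containing $y$ splits at $y$. If
  $w \in G(Z) \cap A_p$ then $w \in F_q(Zy)$, so any point of $A_p$ is
  vacuously a trace of $y$.
\end{proof}

\begin{lemma}[Amalgamation]\label{chain condition}
  $\PP$ has the $\mu^+$-chain condition.
\end{lemma}
\begin{proof}
  Take $\mu^+$ distinct conditions. Since $\mu^{<\mu}=\mu$, we may assume
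  that the sets $A_p$ form a $\Delta$-system with root $R$. An operator on
  $A$ is coded by a subset of $[A]^{<\omega} \times A$, so there are at
  most $\mu$ isomorphism types over $R$ of the structures $(A_p,F_p)$. We
  may therefore assume that they are all isomorphic over $R$. (The
  isomorphisms need not respect $G$ or $G'$.) Since $(G,G')$ is
  $\mu$-separating, there are two of the conditions, $p$ and $q$, such
  that $R$, $P = A_p \minus R$ and $Q = A_q \minus R$ satisfy II.3 and
  \eqref{apart}. In particular, $G[R]$ is disjoint from $P \cup Q$.

  For finite $X \subs R$, both $F_p(X)$ and $F_q(X)$ are thus contained in
  $R$, and the isomorphism shows that they are equal. So we may define
  $A_s = R \cup P \cup Q$ and
  \[F_s(X) =
  \begin{cases}
    F_p(X) & \text{if } X \subs A_p,\\
    F_q(X) & \text{if } X \subs A_q,\\
    G(X) \cap A_s & \text{if $X$ meets both $P$ and $Q$.}
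  \end{cases}\]
  This is an operator, and $F_s \le G$. A finite set which lies in $A_p$
  or in $A_q$ splits as before. Any other finite $Y \subs A_s$ has the
  type II splitting $(R \cap Y, P \cap Y, Q \cap Y)$. Indeed, II.1 and the
  first half of II.2 hold by the definition of $F_s$, and the rest holds
  by the choice of $p$ and $q$. Hence $s$ is a condition.

  To prove $s \le p$, let $x \in Q$ and let $x' \in P$ correspond to it
  under the isomorphism. Suppose $Z \subs A_p$ is finite,
  $w \in G(Z) \cap A_p$ and $w \notin F_s(Zx)$. If $Z$ met $P$ then
  $F_s(Zx) = G(Zx) \cap A_s$ would contain $w$. So $Z \subs R$, and then
  $w \in G[R] \cap A_p = R$. For $Z' \subs Zw$ the isomorphism now gives
  \[F_s(Z'x) \cap A_p = F_q(Z'x) \cap R = F_p(Z'x') \cap R,\]
  from which T.1 and T.2 follow. The only part of \eqref{apart} used here
  is $G[R] \cap P = \emptyset$. As also $G[R] \cap Q = \emptyset$, the
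  same argument proves $s \le q$.
\end{proof}

It follows that $\PP$ preserves cardinals and cofinalities, and adds no
sequences of ordinals of length less than $\mu$. Let $F$ be the union of
the $F_p$ for $p$ in the generic filter. Then $F$ is a $\mu$-small
operator on $\kappa$ with $F \le G$, and every nonempty finite set splits
for $(F,G,G')$. Note that each $p$ forces $F[A_p] = A_p$.

\begin{lemma}\label{propagation}
  If $\mu=\nu^+$ with $\nu$ infinite and regular, then $\PP$ forces that
  $(F,G)$ is $\nu$-separating.
\end{lemma}
\begin{proof}
  Suppose $p_0$ forces that $\dot R$ and $\dot P_\alpha$ for $\alpha<\mu$
  are pairwise disjoint subsets of $\kappa$ of size less than $\nu$. We
  must find a stronger condition which forces some pair of indices to be
  as required. By lemma~\ref{closure}, we may assume that $p_0$ decides
  $\dot R$ to be a set $R \subs A_{p_0}$.

  Construct a descending sequence $(p_k)_{k \le \nu}$, taking unions at
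  limits, and write $A_k$ for $A_{p_k}$. Since $|A_k| \le \nu$, it is
  forced that all but at most $\nu$ of the $\dot P_\alpha$ are disjoint
  from $A_k$. So we can choose $p_{k+1}$, an index $\alpha_k$ and a set
  $B_k \subs A_{k+1} \minus A_k$ such that $p_{k+1}$ forces
  $\dot P_{\alpha_k} = B_k$. In the same way, choose $q \le p_\nu$, an
  index $\beta$ different from all the $\alpha_k$, and a set
  $Q \subs A_q \minus A_\nu$ such that $q$ forces $\dot P_\beta = Q$.

  For each $x \in Q$ fix a trace $x'$ in $p_\nu$. As $|Q|<\nu$ and $\nu$
  is regular, there is $k<\nu$ such that all these traces lie in $A_k$.
  Put $P=B_k$. We check that $q$ forces $\alpha_k$ and $\beta$ to work.
  It forces $F[R] \subs A_0$ and $F[R \cup P] \subs A_\nu$, which gives
  \eqref{apart} for $F$.

  For II.3, let $z \in P$, $x \in Q$, let $S \subs R$ be finite, and let
  $w \in R \cap G(Sz)$. Suppose that $w \notin F_q(Szx)$. Apply T.2 to
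  $q \le p_\nu$, with $Z=Sz$ and $Z'=Sw$. Since $Swx' \subs A_k$, we get
  \[F_q(Swx) \cap A_\nu \subs F_{p_\nu}(Swx') = F_{p_k}(Swx') \subs A_k.\]
  But $z \in A_\nu \minus A_k$. Hence $z \notin F_q(Swx)$, as required.
\end{proof}

\begin{theorem}[Existence of towers]\label{towers}
  Assume GCH. Let $\lambda$ be an infinite regular cardinal and let
  $n \ge 1$. There is a forcing extension, with the same cardinals and
  cofinalities, containing an $n$-tower on $\lambda^{+n}$ in which $F_0$
  is $\lambda$-small.
\end{theorem}
\begin{proof}
  Write $\lambda_i = \lambda^{+i}$ and $\kappa=\lambda_n$. Take $F_n$ from
  example~\ref{top}. The pair $(F_n,F_{n+1})$ is
  $\lambda_{n-1}$-separating. Indeed, given $R$ and $\kappa$ disjoint
  bounded subsets of $\kappa$, we can choose one of them, $P$, lying
  wholly above $R$, and another, $Q$, lying wholly above $R \cup P$. Then
  \eqref{apart} holds, and so does the first alternative of II.3, because
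  $w<z$.

  Now for $i=n-1,n-2,\ldots,0$ in turn, force with
  $\PP(\lambda_i,F_{i+1},F_{i+2})$ over the model obtained so far, and let
  $F_i$ be the generic operator. The earlier steps add no sequences of
  ordinals of length at most $\lambda_i$, so
  $\lambda_i^{<\lambda_i} = \lambda_i$ still holds in that model. The pair
  $(F_{i+1},F_{i+2})$ is $\lambda_i$-separating there, by the previous
  paragraph or by lemma~\ref{propagation} for the preceding step. So the
  lemmas apply. Splitting is absolute, and smallness persists because
  cardinals are preserved. Thus $F_0,\ldots,F_n$ is as required in the
  final model.
\end{proof}

\begin{theorem}\label{main}
  Assume GCH and let $\lambda$ be an infinite regular cardinal. There is a
  forcing extension, with the same cardinals and cofinalities, in which
  $(\lambda^{+n},n,\lambda) \nto n+3$ for every $n \ge 4$.
\end{theorem}
\begin{proof}
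  Take the model of theorem~\ref{towers} for $n=4$. By
  theorem~\ref{no free set} it satisfies
  $(\lambda^{+4},4,\lambda) \nto 7$. The other cases follow in this model
  by Kuratowski's stepping-up argument. Suppose
  $(\kappa,r,\lambda) \nto m$. For each $\alpha<\kappa^+$ choose
  $f_\alpha : [\alpha]^r \to [\alpha]^{<\lambda}$ with no free set of size
  $m$, and put $f(X \cup \{\alpha\}) = f_\alpha(X)$ for
  $X \in [\alpha]^r$. If $H$ is free for $f$ and has greatest element
  $\alpha$, then $H-\alpha$ is free for $f_\alpha$. Hence
  $(\kappa^+,r+1,\lambda) \nto m+1$.
\end{proof}

\section{Existence of free sets}

We now work in ZFC. The method of Gillibert and Wehrung \cite{GW} produces
free sets from families of linear orders, using one cardinal for each
order. We combine it with a two-cardinal argument of the kind used for
$n=2,3$ in \cite{HM,EHMR}. This reproves the positive results which
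theorem~\ref{main} complements, and gives a further one.

\begin{defn}
  A \emph{demand} on a nonempty finite set $I$ is a pair $(z,X)$ with
  $z \in I$ and $X \subs I-z$. A set $D$ of demands has \emph{cost at most
  $k$}, where $k \ge 1$, iff for every infinite $\lambda$ and every
  $\lambda$-small operator $F$ on $\lambda^{+(k-1)}$ there is a function
  $h : I \to \lambda^{+(k-1)}$ such that $h(z) \notin F(h(X))$ for all
  $(z,X) \in D$.

  For a linear order $<$ on $I$, let $D_k(<)$ be the set of demands
  $(z,X)$ such that fewer than $k$ points of $X$ lie above $z$.
\end{defn}

If the set of all demands with $|X| \le r$ on an $m$-element set has cost
at most $n+1$, where $r \ge 1$, then $(\lambda^{+n},r,\lambda) \to m$.
To see this, given $f$, use the operator
$F(X) = X \cup \bigcup\{f(X') : X' \in [X]^r\}$. Then $h$ is injective and
its image is free.

\begin{lemma}\label{costs}
  For $k=1,2$, the set $D_k(<)$ has cost at most $k$. If $D$ and $D'$ are
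  sets of demands on $I$ of cost at most $k$ and $l$ respectively, then
  $D \cup D'$ has cost at most $k+l$.
\end{lemma}
\begin{proof}
  Let $I=\{1,\ldots,m\}$ with its usual order. For $D_1(<)$, choose each
  $h(j)$ outside $F(\{h(1),\ldots,h(j-1)\})$. For $D_2(<)$, we choose sets
  $\lambda^+ = S_0 \supseteq \dots \supseteq S_m$ of size $\lambda^+$ and
  points $h(j) \in S_{j-1}$ such that
  \[h(j) \notin F(\{h(1),\ldots,h(j-1),\eta\}) \quad\text{for all }
  \eta \in S_j.\]
  To do so, fix $T \subs S_{j-1}$ of size $\lambda$. For each
  $\eta \in S_{j-1}$, some point of $T$ lies outside the displayed value
  of $F$, and the same point serves for $\lambda^+$ many $\eta$. All
  values of $h$ after $h(j)$ lie in $S_j$, so $h$ meets the demands.

  For the union, let $\theta = \lambda^{+(l-1)}$ and
  $\kappa = \lambda^{+(k+l-1)} = (\theta^+)^{+(k-1)}$. We may take $F$ to
  be a $\lambda$-small operator on $\kappa \times \theta$. Let $F'(X)$ be
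  the projection of $F[X \times \theta]$ to $\kappa$. Then $F'$ is
  $\theta^+$-small, so some $h : I \to \kappa$ meets $D$ for $F'$. Let
  $F''(X)$ be the projection of $F(h(I) \times X)$ to $\theta$. Then $F''$
  is $\lambda$-small, so some $h' : I \to \theta$ meets $D'$ for $F''$.
  The function $z \mapsto (h(z),h'(z))$ meets $D \cup D'$ for $F$.
\end{proof}

\begin{theorem}\label{positive}
  Let $\lambda$ be infinite, let $1 \le r \le n$, and let $m$ be finite.
  Then $(\lambda^{+n},r,\lambda) \to m$ in each of the following cases.
  \begin{enumerate}
  \item $r \le 3$ \textup{(L\'az\'ar, Hajnal--M\'at\'e, Hajnal)}.
  \item $m \le n+2$ \textup{(Gillibert)}.
  \item $m = n+3$ and $r \le 3(n+1)/4$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  For the first case, write $r+1=k+l$ with $k,l \in \{1,2\}$. If $>$ is
  the reverse of a linear order $<$, then $D_k(<) \cup D_l(>)$ contains
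  every demand with $|X| \le r$.

  For the second, let $I=\{a_0,\ldots,a_n,u\}$, and let $<_i$ be an order
  with $a_i$ at the top and $u$ next. The union of the $D_1(<_i)$ contains
  every demand $(a_i,X)$, and every demand $(u,X)$ in which $X$ omits some
  $a_i$.

  For the third, put $N=n+1$ and let $I$ be the disjoint union of
  $\{u,v\}$, $A$ and $B$, where $|A| = \lfloor N/2 \rfloor$ and
  $|B| = \lceil N/2 \rceil$. Partition each of $A$ and $B$ into blocks of
  size $2$ and at most one block of size $1$. For a block $C \subs A$, let
  $<_C$ be an order with $C$ at the top, followed by $u$ and then $v$. For
  a block $C \subs B$, do the same with $u$ and $v$ exchanged. The union
  $D$ of the sets $D_{|C|}(<_C)$ has cost at most $N$, and it contains
  every demand $(z,X)$ with $z \in A \cup B$.

  Suppose the demand $(u,X)$ is not in $D$. Then $A \subs X$, and $X$
  contains at least $|C|$ points of $C \cup \{v\}$ for each block
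  $C \subs B$. So $|X| \ge N$ if $v \notin X$, and
  $|X| \ge 1+|A|+\lfloor |B|/2 \rfloor$ if $v \in X$. The same holds for
  demands $(v,X)$, with the roles exchanged. By considering $N$ modulo $4$
  we see that both $|A|+\lfloor |B|/2 \rfloor$ and
  $|B|+\lfloor |A|/2 \rfloor$ are at least $\lfloor 3N/4 \rfloor \ge r$.
  Hence $D$ contains every demand with $|X| \le r$.
\end{proof}

For instance, the third case gives $(\aleph_5,4,\aleph_0) \to 8$ and
$(\aleph_7,6,\aleph_0) \to 10$. The latter strengthens the relation
$(\aleph_7,4,\aleph_0) \to 10$ of \cite{GW}.

\begin{cor}\label{classification}
  Assume that ZFC is consistent, and let $m$, $n$ and $r$ be positive
  integers.
  \begin{enumerate}
  \item The relation $(\aleph_n,n,\aleph_0) \to m$ is provable in ZFC if
    $n \le 3$ or $m \le n+2$, and is independent of ZFC otherwise.
  \item For $4 \le n \le 7$, the relation $(\aleph_n,r,\aleph_0) \to n+3$
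    is provable for every $r<n$, and is independent for $r=n$.
  \item If $n+2-(n+1)/300 \le r \le n$, then $(\aleph_n,r,\aleph_0) \to m$
    is provable if $m \le n+2$, and is independent otherwise.
  \end{enumerate}
\end{cor}
\begin{proof}
  The provable cases are given by theorem~\ref{positive}. The other
  relations fail in the model of theorem~\ref{main} or, by
  proposition~\ref{smaller arity}, in the model of theorem~\ref{towers}.
  They all hold under GCH, by the theorem of Erd\H{o}s and Hajnal
  \cite{EH} that GCH implies $(\aleph_r,r,\aleph_0) \to \aleph_1$ for
  every $r \ge 1$.
\end{proof}

\section{Questions}

Away from the critical cardinal, the picture is still incomplete.
\begin{enumerate}
\item What is the greatest $r \le n$ for which ZFC proves
  $(\aleph_n,r,\aleph_0) \to n+3$? It is $\lfloor 3(n+1)/4 \rfloor$ for
  $n \le 7$. The first case not decided here is
  $(\aleph_8,7,\aleph_0) \to 11$.

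\item Does ZFC prove $(\aleph_5,4,\aleph_0) \to 9$?

\item Is the set of triples $(n,r,m)$ for which ZFC proves
  $(\aleph_n,r,\aleph_0) \to m$ decidable? Does every such relation which
  is unprovable fail in the model of theorem~\ref{towers}?

\item Can $(\lambda^{+4},4,\lambda) \to 7$ fail for a singular strong
  limit cardinal $\lambda$?
\end{enumerate}

\end{document}
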